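# Wave Packet in Quantum Cosmology and the Sharp Range of Its Phase Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a flat quantum cosmology with a positive cosmological constant and a massless scalar field $\phi_B$, in a Gaussian wave packet of momentum width $\sigma$. Ohkuwa and Kitazoe argued that quantum matter obeys a Schrödinger equation in the time defined by the phase of the packet, provided that the scale factor $a$ is large and $|\phi_B|$ is small. We determine the sharp range of this equation at large $a$. For a class of matter with no direct coupling to $\phi_B$, we prove it in the whole cone $|s|<1$, where $s\propto\sigma^2\phi_B/a^n$ and $n$ is the dimension of space. The width is arbitrary, and the error bound is uniform in time. The WKB time makes an error of order one in the same cone. For $|s|>1$ we prove that the phase-time equation fails, and we calculate the complex time that replaces it.

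## 1 Introduction

The Wheeler-DeWitt equation contains no time, so the Schrödinger equation for matter has to be recovered from it. The standard method takes the time from the phase of a single WKB wave function [2]. Corrections to this method and their unitarity have been studied in detail [3], and Rosati and Cacciatori recently collected criteria for its validity [4].

A nearly classical universe is, however, better described by a wave packet [5]. Greensite and Padmanabhan proposed a time taken from the phase of a general wave function [6], and Brotz and Kiefer pointed out its limitations [7]. Ohkuwa and Kitazoe [1] defined a real time $T_P$ from the phase of a Gaussian background packet. They expanded in the width $\sigma$ and found an approximate Schrödinger equation for large $a$ and

$$\sigma^2|\phi_B|\ll\hbar|\kappa_0| ,$$

where $\kappa_0$ is the mean momentum of $\phi_B$. Their argument compares coefficients in the equation and gives no bound on the solution.

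Chataignier has since developed the phase time formally without a WKB assumption [8]. The same time is used for perturbations on a de Broglie-Bohm background [9]. The closest recent work is that of Sonet, Tronconi and Venturi [10], who study the exact packet used below. They evolve matter along each classical trajectory, neglect the non-adiabatic terms and integrate over the scalar field. As far as we know, no error bound for the phase-time equation has been given, and the place where it ceases to hold has not been found.

We show that both questions are governed by

$$s=\frac{\sigma^2\phi_B}{\hbar\sqrt{e_v}\,a^n},$$

where $e_v$ is a constant proportional to the cosmological constant. For matter not directly coupled to $\phi_B$, the equation holds for $|s|<1$ and fails in general for $|s|>1$. The permitted range of $\phi_B$ therefore grows in proportion to the volume of the universe. For a class of direct couplings we obtain an additional error of order $|s|$.

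Two known ideas enter. The tail of a Gaussian packet is described by complex momenta [11], and matter evolves in imaginary time where the geometry is classically forbidden [12]. What we add is a bound on the error relative to the packet, which remains valid where the packet is exponentially small, together with the exact boundary between the two kinds of evolution.

In §2 we construct the packet, and in §3 we calculate its phase time. In §4 we prove the Schrödinger equation inside the cone, and in §5 we treat the outside. §6 is a summary. The appendix contains the detailed estimates and examples of admissible matter.

## 2 Wave Packet and Complex Momentum

We take the model of Ref. [1], with the operator ordering used there for the phase time. Space is flat, with coordinate volume $v_n$, and $\Lambda>0$. The Wheeler-DeWitt equation is

$$(\mathcal H_B+\mathcal H_Q)\Psi=0,\qquad 
\mathcal H_B=\frac{1}{2v_na^n}\Big[\hbar^2c_n^2(a\partial_a)^2-\hbar^2\partial_{\phi_B}^2+e_va^{2n}\Big], \tag{1}$$

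where $c_n^2=16\pi G/[2n(n-1)]$ and $e_v=4v_n^2\Lambda/(16\pi G)$. The function $\Psi$ takes values in the Hilbert space $\mathcal K$ of the matter. Let $\kappa$ be the momentum of $\phi_B$ and $l_H=v_n/(c_n\sqrt{e_v})$ the Hubble length. In the variables

$$z=\frac{\sqrt{e_v}\,a^n}{\hbar nc_n},\qquad y=nc_n\phi_B,\qquad (k,k_0,\mu)=\frac{(\kappa,\kappa_0,\sigma)}{\hbar nc_n},\qquad h_y=\frac{l_H}{n\hbar}\mathcal H_Q, \tag{2}$$

Eq. (1) becomes

$$\big[(z\partial_z)^2-\partial_y^2+z^2+2z\,h_y\big]\Psi=0 . \tag{3}$$

We assume that the coupling respects the shift symmetry of the massless field, in the form

$$h_y=e^{-iyJ}h(z)\,e^{iyJ}, \tag{4}$$

with $J$ bounded and self-adjoint. The main case is $J=0$, where there is no direct coupling. A prime will mean $d/dz$. We make two assumptions on $h$, which may be unbounded.

**(M1)** For $z\ge1$, $h(z)$ is self-adjoint, has a fixed form domain $\mathcal V$, and is $C^1$ as a bounded form on $\mathcal V$. For some $b\ge0$,

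$$h\ge-b,\qquad zh'-h\le b . \tag{5}$$

For $b=0$ this says that the energy density $h/z$ is non-negative and does not increase with the volume.

**(M2)** For each real $\lambda$, the equation

$$iz\omega\,\chi_\lambda'=h\chi_\lambda,\qquad \omega=\sqrt{1+\lambda/z^2}, \tag{6}$$

has a normalized solution where $\omega^2>0$. It is continuous in $\mathcal V$ and $C^2$ in $\mathcal K$, and $\|\chi_\lambda-\chi_0\|\to0$ as $z\to\infty$. There is $0\le\beta<1$ such that, for every $\delta>0$,

$$z\|\chi_\lambda'\|+z^2\|\chi_\lambda''\|\le C_\delta z^\beta\qquad\text{when }\ \delta\le\omega^2\le2 . \tag{7}$$

Assumption (M2) concerns only ordinary quantum mechanics on a given background, and $\chi_0$ is the evolution in de Sitter space. In §A.4 we verify both assumptions for the following systems.

| Matter | $\beta$ |
|---|---|
| Constant $h$, bounded below | $0$ |
| Bounded $h$ and $zh'$, such as finitely many fermion modes | $0$ |
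| Finitely many scalar modes of mass $m>n/(2l_H)$ | $0$ |
| Finitely many scalar modes with $m^2>3n^2/(16l_H^2)$ | $<1$ |
| Finitely many massless scalar modes, $n=3$ | $2/3$ |

The function $z^{-1/2}e^{iy(k-J)}u_k(z)$ solves Eq. (3) if

$$u_k''+\Big[1+\frac{(k-J)^2+\frac14}{z^2}+\frac{2h}{z}\Big]u_k=0 . \tag{8}$$

We choose the expanding solution, $u_k\sim e^{-iz}\chi_0$ as $z\to\infty$, which is constructed in §A.1. Without matter it reduces to

$$f_k=\sqrt{\pi z/2}\;e^{\pi k/2-i\pi/4}H^{(2)}_{ik}(z)\sim e^{-iz}.$$

The WKB approximation to $z^{-1/2}e^{iky}f_k$ is the expanding mode of Ref. [1]. We superpose the exact modes:

$$\Psi=\int\frac{dk}{\sqrt{2\pi z}\,\mu}\,e^{-(k-k_0)^2/2\mu^2}\,e^{iy(k-J)}u_k,\qquad
\Psi_0=\int\frac{dk}{\sqrt{2\pi z}\,\mu}\,e^{-(k-k_0)^2/2\mu^2}\,e^{iky}f_k . \tag{9}$$

The matter wave function is $\psi=\Psi/\Psi_0$.

At a given point $(z,y)$ we put

$$\nu=\mu^2y,\qquad s=\nu/z,\qquad \lambda=k_0^2-\nu^2 . \tag{10}$$

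This $s$ is the quantity defined in §1. The modes are analytic in $k$ and grow at most exponentially in $\mathrm{Re}\,k$ in the strips that we need (§A.1 and §A.3). We may therefore move the contour to $k=\xi+i\nu$ with $\xi=k_0+\eta$ real. This gives the exact formulae

$$\Psi=z^{-1/2}e^{-\nu y/2+ik_0y}\,e^{-iyJ}\,\mathbb E[u_k],\qquad 
\Psi_0=z^{-1/2}e^{-\nu y/2+ik_0y}\,\mathbb E[f_k], \tag{11}$$

where $\mathbb E$ is the Gaussian average over $\eta$ with mean zero and variance $\mu^2$.

The small factor $e^{-\nu y/2}$ cancels in $\psi$. The remaining modes have momentum near $k_0+i\nu$, and for large $z$ the frequency $\sqrt{1+k^2/z^2}$ is close to $\sqrt{1-s^2}$. This is the origin of the boundary $|s|=1$.

## 3 Phase Time

Write $\Psi_0=\rho e^{i\vartheta}$. With $t=nT_P/l_H$, the definition of the phase time in Eq. (21) of Ref. [1] reads

$$Dt=1,\qquad D=-z\,\vartheta_z\,\partial_z+z^{-1}\vartheta_y\,\partial_y . \tag{12}$$

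We call the integral curves of $D$ phase trajectories. The Schrödinger equation $i\hbar\,\partial\psi/\partial T_P=\mathcal H_Q\psi$ is $iD\psi=h_y\psi$.

Fix $0<\delta<1$ and any upper bound $\bar\mu$ on the width. In §3 and §4, constants may depend on $\delta$, $\bar\mu$ and the matter data. They do not depend on $z$, $y$, $k_0$ or $\mu\le\bar\mu$, unless we say that the packet is fixed. Define

$$\varepsilon=\frac{1+|k_0|}{z}\,e^{c|k_0s|},\qquad \Delta=\varepsilon z^\beta+\|J\|\,|s|\,e^{c|k_0s|}, \tag{13}$$

where $c=c(\delta)$ is chosen in §A.2. For a fixed packet and $|s|<1$ we simply have $\varepsilon=O(1/z)$.

With $\lambda$ as in Eq. (10) and $y$ held fixed, let

$$F=\omega^{-1/2}e^{-i\Theta-\xi\alpha},\qquad 
\Theta=z-\int_z^\infty(\omega-1)\,dx,\qquad 
\alpha=\int_z^\infty\frac{\nu\,dx}{x^2\omega}, \tag{14}$$

where $\omega=\omega(x)$ in the integrands. We prove in §A.2 that, for $|s|\le1-\delta/2$ and small $\varepsilon$,

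$$\begin{aligned}
\mathbb E[u_k]&=\mathbb E[F]\,\big(\chi_\lambda+O(\Delta)\big), &\qquad \mathbb E[f_k]&=\mathbb E[F]\,\big(1+O(\varepsilon)\big),\\
\mathbb E[f_k']&=\mathbb E[F]\,\big(-i\omega+O(\varepsilon)\big), & \mathbb E[\eta f_k]&=\mathbb E[F]\,O(1).
\end{aligned} \tag{15}$$

Here $\mathbb E[F]=\omega^{-1/2}\exp(-i\Theta-k_0\alpha+\mu^2\alpha^2/2)$ does not vanish, so $\Psi_0$ has no zeros in this region. A derivative with respect to $y$ inserts the factor $ik=i(k_0+\eta)-\nu$ in the integral for $\Psi_0$. Hence

$$\vartheta_z=-\omega+O(\varepsilon),\qquad \vartheta_y=k_0+O(1),\qquad \partial_y\ln\rho=-\nu+O(1). \tag{16}$$

Now follow the phase trajectory that starts at a point $(z_1,y_1)$ with

$$|s_1|\le1-\delta,\qquad \varepsilon_1\le\varepsilon_0, \tag{17}$$

where $\varepsilon_0$ is a small constant. As long as $z\ge z_1$ and $|\nu-\nu_1|\le1$, we have $|s|\le|s_1|+1/z_1$. It follows that

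$$|s|\le1-\delta/2,\qquad \varepsilon\le e^c\varepsilon_1z_1/z,\qquad \Delta\le C\Delta_1 . \tag{18}$$

So Eq. (16) applies and gives

$$\frac{dz}{dt}=z\big(\omega+O(\varepsilon)\big)>0,\qquad \Big|\frac{dy}{dz}\Big|\le\frac{C(1+|k_0|)}{z^2}. \tag{19}$$

Integrating the second relation, we find $|\nu-\nu_1|\le C\varepsilon_1<1$. By continuity, Eqs. (18) and (19) hold on the entire future of the trajectory, which reaches $z=\infty$ at $t=\infty$.

On this trajectory $|\lambda-\lambda_1|\le C\varepsilon_1z_1$. Writing $\omega_1=\sqrt{1+\lambda_1/z^2}$, we obtain

$$\Big|\frac{dt}{dz}-\frac1{z\omega_1}\Big|\le\frac{C\varepsilon_1z_1}{z^2}. \tag{20}$$

We fix the origin of $t$ on each trajectory by $t-\ln z\to0$. Integration of Eq. (20) then yields, at every point satisfying (17),

$$T_P=\frac{l_H}{n}\left[\ln\frac{z+\sqrt{z^2+k_0^2-\mu^4y^2}}{2}+O(\varepsilon)\right]. \tag{21}$$

The WKB time is the same expression without the term $\mu^4y^2$. This term is of order $\sigma^4$, so it is absent from the expansion of Ref. [1]. It changes the time by an amount of order $l_H$ when $s$ is of order one.

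## 4 Schrödinger Equation

Dividing the two formulae (11) and using Eq. (15), we obtain

$$\big\|\psi(z,y)-e^{-iyJ}\chi_\lambda(z)\big\|\le C\Delta . \tag{22}$$

We must compare this with the Schrödinger evolution along the exact phase trajectory.

Let $U(t,t_1)$ be the unitary propagator of $h_y$ along the trajectory. After conjugation by $e^{iyJ}$, its generator with respect to $z$ is $t'h-y'J$. This is a $C^1$ family of semibounded forms with fixed domain, and such a family has a unitary propagator [14].

Put $\Xi(z)=e^{-iy(z)J}\chi_{\lambda_1}(z)$. By Eq. (6),

$$i\Xi'-t'h_y\Xi=e^{-iyJ}\Big[y'J+\Big(\frac1{z\omega_1}-t'\Big)h\Big]\chi_{\lambda_1}. \tag{23}$$

Eqs. (6) and (7) give $\|h\chi_{\lambda_1}\|\le Cz^\beta$. By Eqs. (19) and (20), the norm of the right-hand side of Eq. (23) is at most $C\varepsilon_1z_1z^{\beta-2}$. This is integrable because $\beta<1$. Duhamel's formula and unitarity give

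$$\|\Xi(t)-U(t,t_1)\Xi(t_1)\|\le C\varepsilon_1z_1^\beta . \tag{24}$$

Next we compare $\chi_\lambda$ with $\chi_{\lambda_1}$ at a later point of the trajectory. Their difference vanishes at infinity. Since $h$ is symmetric, Eq. (6) implies

$$\|\chi_\lambda(z)-\chi_{\lambda_1}(z)\|\le\int_z^\infty\Big|\frac1{x\omega}-\frac1{x\omega_1}\Big|\,\|h\chi_{\lambda_1}\|\,dx\le C|\lambda-\lambda_1|z^{\beta-2}\le C\Delta_1 . \tag{25}$$

Eqs. (18), (22) and (25) show that $\|\psi-\Xi\|\le C\Delta_1$ on the whole trajectory. Together with Eq. (24), this proves our main result.

**Theorem 1.** *Assume (4), (M1) and (M2). Given $\delta$ and $\bar\mu$, there are constants $c$, $C$, $\varepsilon_0$ with the following property. At every point satisfying (17), $\Psi_0\ne0$, the phase trajectory exists for all later times, and*

$$\sup_{t\ge t_1}\big\|\psi(t)-U(t,t_1)\,\psi(t_1)\big\|\le C\Delta_1 . \tag{26}$$

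*In particular, for $J=0$ and a fixed packet of any width, the error is $O(a_1^{-n(1-\beta)})$, uniformly in the cone*

$$\sigma^2|\phi_B|\le(1-\delta)\,\hbar\sqrt{e_v}\,a^n . \tag{27}$$

For bounded $\mu$, the theorem covers the region considered in Ref. [1]. Conditions (A4) and (A5) of that paper say $z\gg1+|k_0|$. Its condition (47) then gives $|s|\ll1$, and its condition (A9) or (A11) gives $|k_0s|\ll1$. Thus $\varepsilon\ll1$.

The theorem also goes beyond the usual requirement that the modulus of the wave function vary slowly compared with its phase [13]. For a fixed packet, Eq. (16) shows that $|\partial_y\ln\rho|/|z\vartheta_z|$ tends to $|s|/\sqrt{1-s^2}$. This ratio is arbitrarily large near the edge of the cone.

**The WKB time cannot replace $T_P$.** Take a fixed packet, $J=0$ and a constant $h$, with $\chi_0=z^{-ih}\chi$. Eq. (22) becomes

$$\psi=\exp\Big[-ih\ln\frac{z+\sqrt{z^2+k_0^2-\nu^2}}{2}\Big]\chi+O(1/z). \tag{28}$$

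A WKB trajectory obeys $dz/dt_W=\sqrt{z^2+k_0^2}$ and $dy/dt_W=k_0/z$. On it $y$ stays bounded and $t_W=\ln z+\text{const}+O(z^{-2})$. Therefore

$$\lim_{z\to\infty}\big\|\psi-e^{-ih(t_W-t_{W1})}\psi(z_1,y_1)\big\|
=\Big\|\Big(1-\exp\Big[-ih\ln\frac{1+\sqrt{1-s_1^2}}{2}\Big]\Big)\chi\Big\|+O(1/z_1). \tag{29}$$

At fixed $s_1\ne0$ this error does not tend to zero as $z_1\to\infty$, except for special spectra. If $\chi$ contains two energies, the discrepancy is in general a relative phase, which is observable.

**The term containing $J$ cannot be dropped.** For a fixed packet with $J\neq0$, Theorem 1 gives the Schrödinger equation whenever $|\phi_B|=o(a^n)$. To see that this is the limit in general, take $h=0$ and let $\chi_j$ be the component of $\chi$ with $J=j$. The corresponding component of $\Psi$ is $\chi_j$ times the packet $\Psi_0$ with $k_0$ replaced by $k_0-j$. Since $\alpha=\arcsin s+O(z^{-2})$, Eq. (15) gives

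$$\|\psi_j\|=\|\chi_j\|\,e^{j\arcsin s}\big(1+O(1/z)\big). \tag{30}$$

Along a phase trajectory $s$ decreases from $s_1$ to zero, so this norm changes by order $|js_1|$. The Schrödinger equation with $h=0$ would keep it constant.

## 5 Complex Time outside the Cone

We now show that the cone (27) cannot be enlarged. Let $J=0$, let $h$ be constant, and let $\chi=\sum_E\chi_E$ be a finite sum of eigenvectors with distinct eigenvalues $E$. This system satisfies (M1) and (M2).

Fix the packet and let $z\to\infty$, with $|s|$ in a compact subset of $(1,\infty)$. Since $u_k$ is even in $k$, changing the signs of $y$ and $k_0$ together leaves $\Psi$ unchanged. We may thus assume $s>1$.

Each component of Eq. (8) is a scalar Whittaker equation. Denote its solution by $u_{k,E}$, so that $f_k=u_{k,0}$. Put

$$w_+=s+\sqrt{s^2-1},\qquad \alpha_+=\frac\pi2+i\ln w_+,\qquad 
\tau=\ln\frac{|\nu|}{2}-i\arccos\frac1{|s|}. \tag{31}$$

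We prove in §A.3 that, for $k=\xi+i\nu$,

$$u_{k,E}=K\big[e^{-\xi\alpha_+-iE\tau}+O(r_\xi)\big],\qquad 
u_{k,E}'=K\big[(s-w_+)\,e^{-\xi\alpha_+-iE\tau}+O(r_\xi)\big]. \tag{32}$$

Here $r_\xi=z^{-1}e^{C|\xi|+C\xi^2/z}$, and $K\ne0$ is independent of $\xi$ and $E$.

For large $z$, both $\mathbb E[r_\xi]$ and $\mathbb E[|\xi|r_\xi]$ are $O(1/z)$. Also, $\mathbb E[e^{-\xi\alpha_+}]=e^{-k_0\alpha_++\mu^2\alpha_+^2/2}$ is bounded away from zero. Let $\Psi_E$ be the scalar packet formed from $u_{k,E}$. Eq. (11) then gives

$$\frac{\Psi_E}{\Psi_0}=e^{-iE\tau}+O(1/z),\qquad 
\partial_z\ln\Psi_E=s-w_++O(1/z),\qquad 
\partial_y\ln\Psi_E=-\nu+O(1). \tag{33}$$

The leading terms of the two derivatives are real and independent of $E$. Taking imaginary parts at $E=0$ gives $\vartheta_z=O(1/z)$ and $\vartheta_y=O(1)$. Subtracting the relations for $E=0$ from those for general $E$ gives $\partial_z\psi=O(1/z)$ and $\partial_y\psi=O(1)$. Inserting these in Eq. (12), we arrive at the following result.

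**Theorem 2.** *For this system, uniformly for $|s|$ in compact subsets of $(1,\infty)$ as $z\to\infty$, the packet $\Psi_0$ does not vanish and*

$$\psi=e^{-ih\tau}\chi+O(1/z),\qquad D\psi=O(1/z). \tag{34}$$

Outside the cone the phase time is well defined, but the matter does not evolve in it. During a unit interval of $t$, the variable $z$ changes by $O(1)$, while $y$ and $\psi$ change by $O(1/z)$. The Schrödinger equation would instead multiply $\psi$ by $e^{-ih}$. The residual $\|iD\psi-h\psi\|$ equals $\|h\psi\|+O(1/z)$.

The complex time $\tau$ is the continuation of $\ln[(z+\sqrt{z^2-\nu^2})/2]$ past $|\nu|=z$. Its imaginary part changes the populations of the energy levels:

$$\frac{\|\psi_E\|}{\|\psi_{E'}\|}=\frac{\|\chi_E\|}{\|\chi_{E'}\|}\,e^{-(E-E')\arccos(1/|s|)}+O(1/z). \tag{35}$$

Evolution by $h$ in any real time conserves these ratios, even if $\psi$ is multiplied by an arbitrary scalar function. Hence, when two energies are present, no real time can connect a point outside the cone with a point inside it. Nor can it connect two outside points with different values of $|s|$.

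## 6 Summary

We have found the range of the phase-time Schrödinger equation for a Gaussian packet at large volume. For matter satisfying (M1) and (M2) with no direct coupling to $\phi_B$, the bounded interval of $\phi_B$ obtained in Ref. [1] is replaced by the cone $\sigma^2|\phi_B|<\hbar\sqrt{e_v}\,a^n$. Inside it, the error is $O(a^{-n(1-\beta)})$ for the whole future evolution and for any fixed width, whereas the WKB time makes an error of order one. Outside it, the phase-time equation fails already for a system with two energy levels, whose state is given by a complex time.

These results concern the matter state at given $a$ and $\phi_B$. Points with $s$ of order one lie in the far tail of the packet and contribute negligibly to averages over $\phi_B$.

We have not treated the transition layer at $|s|=1$, couplings outside the class (4), or scalar fields with $0<m^2\le3n^2/(16l_H^2)$. For large $|k_0|$, the factor $e^{c|k_0s|}$ makes our bound useful across the full cone only when $\ln z$ exceeds a multiple of $|k_0|$.

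## Appendix: Estimation of Errors

### A.1 Construction and stability of the modes

We use the following standard theorem [15]. Let $A(z)$ be a coercive Hermitian form on $\mathcal V$ of class $C^1$. Then $w''+Aw=0$, with data in $\mathcal V\times\mathcal K$, has a unique solution in $C(\mathcal V)\cap C^1(\mathcal K)$. Bounded continuous perturbations of $A$ can be added by iteration. The terms containing $k$ in Eq. (8) are bounded and polynomial in $k$. Solutions with fixed Cauchy data are therefore entire in $k$.

Let $k=\xi+i\nu$ with $\xi$ and $\nu$ real. Consider a point $z\ge\max(1,8b/\delta)$ at which $s=\nu/z$ satisfies $|s|\le1-\delta/2$. For $x\ge z$, write the bracket in Eq. (8) as $A+B$, where

$$A=1+\frac{(\xi-J)^2-\nu^2+\frac14}{x^2}+\frac{2h}{x},\qquad B=\frac{2i\nu(\xi-J)}{x^2}.$$

By Eq. (5),

$$A\ge\frac\delta4,\qquad A'\le g:=\frac{2\nu^2}{x^3}+\frac{2b}{x^2}. \tag{A1}$$

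Suppose $w''+(A+B)w=r$ with $r$ continuous in $\mathcal K$, and define

$$N[w]^2=\|w\|^2+\langle w',A^{-1}w'\rangle .$$

The derivative $w'$ is $C^1$ in the dual space $\mathcal V^*$, and $A^{-1}:\mathcal V^*\to\mathcal V$ is $C^1$. We may therefore differentiate:

$$\begin{aligned}
(N^2)'&=2\,\mathrm{Re}\,\langle r-Bw,A^{-1}w'\rangle-\langle A^{-1}w',A'A^{-1}w'\rangle\\
&\ge-CN\|r\|-C(\|B\|+g)N^2 .
\end{aligned}$$

Only an upper bound on $A'$ is used, which is why $h$ may be unbounded. Since $\int_z^\infty(\|B\|+g)\,dx\le2|\xi s|+C$, Gronwall's inequality gives, for $Z\ge z$,

$$N[w](z)\le Ce^{c_1|\xi s|}\Big(N[w](Z)+\int_z^Z\|r\|\,dx\Big). \tag{A2}$$

Here and below, the constants $c_i$ depend only on $\delta$.

Let $\tilde u$ be an approximate solution of Eq. (8) with an integrable residual $r$. Let $u^Z$ be the exact solution with the same Cauchy data at $Z$. For $Z'>Z$, apply Eq. (A2) to $u^{Z'}-\tilde u$ on $[Z,Z']$, and then to $u^{Z'}-u^Z$ on $[z,Z]$. This shows that $u^Z$ converges in the norm $N$ as $Z\to\infty$. Its limit $u$ is a generalized solution, that is, a limit of finite-energy solutions, and

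$$N[u-\tilde u](z)\le Ce^{c_1|\xi s|}\int_z^\infty\|r\|\,dx . \tag{A3}$$

By Eq. (A2), two approximate solutions whose difference tends to zero in $N$ give the same limit.

We define $u_k$ by taking $\tilde u=e^{-ix}\chi_0$. Its residual is

$$r=e^{-ix}\Big[\chi_0''+x^{-2}\big((k-J)^2+\tfrac14\big)\chi_0\Big],$$

whose norm is at most $C(1+|k|^2)x^{\beta-2}$. The convergence is locally uniform in $k$. Thus $u_k(z)$ is analytic inside the strip $|\mathrm{Im}\,k|\le(1-\delta/2)z$, continuous up to its boundary, and bounded there by $C(1+|k|^2)e^{c_1|\xi|}$. This justifies Eq. (11) inside the cone. The case $\mathcal K=\mathbb C$, $h=J=0$ gives the same statements for $f_k$.

### A.2 Proof of Eq. (15)

For small $\varepsilon$ we have $z\ge|k_0|$, so $\delta/2\le\omega^2\le2$ for all $x\ge z$. The function $F$ of Eq. (14) satisfies

$$F'=(-i\omega+\ell)F,\qquad \ell=-\frac{\omega'}{2\omega}+\frac{\xi\nu}{x^2\omega}.$$

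Since $|\lambda|\le z^2$ and $|\nu|=|s|z$, we have for $x\ge z$

$$x|\ell|+x^2|\ell'|\le C(1+|\xi s|),\qquad |\alpha|\le c_2|s|,\qquad |F|\le Ce^{c_2|\xi s|}. \tag{A4}$$

A second differentiation gives

$$F''=\Big(-\omega^2-\frac{2i\xi\nu}{x^2}+\ell'+\ell^2\Big)F .$$

Insert $\tilde u=F\chi_\lambda$ in Eq. (8). The terms $-2i\omega\chi_\lambda'$ and $2h\chi_\lambda/x$ cancel by Eq. (6). The residual is exactly

$$r=F\Big\{\chi_\lambda''+2\ell\chi_\lambda'+\Big[\ell'+\ell^2+\frac{\xi^2-k_0^2+\frac14-2kJ+J^2}{x^2}\Big]\chi_\lambda\Big\}. \tag{A5}$$

By (M2), $N[F\chi_\lambda-e^{-ix}\chi_0]\to0$ at infinity. So this approximate solution also determines $u_k$.

We integrate Eq. (A5), using Eqs. (7) and (A4) and the inequalities

$$|\xi^2-k_0^2|+|\xi|\le2(1+|k_0|)(1+|\eta|)^2,\qquad |\xi s|\le|k_0s|+|\eta| .$$

The part of $-2kJ$ containing $\nu$ contributes a term proportional to $\|J\||s|$. Powers of $|\eta|$ and of $|\xi s|$ can be absorbed in exponentials. Eq. (A3) then gives

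$$N[u_k-F\chi_\lambda](z)\le C\,e^{c_3(|\eta|+|k_0s|)}\Big[(1+|k_0|)z^{\beta-1}+\|J\||s|\Big]. \tag{A6}$$

For $f_k$ the same bound holds with $\beta=0$ and $J=0$. In that scalar case $A\le C(1+|\eta|)^2$. After increasing $c_3$, the bound therefore holds also for $|f_k'-F'|$ and for $|\ell F|$, and hence for $|f_k'+i\omega F|$.

Finally,

$$\mathbb E\big[(1+|\eta|)e^{c_3|\eta|}\big]\le C,\qquad |\mathbb E[F]|\ge C^{-1}e^{-c_2|k_0s|},\qquad \mathbb E[\eta F]=-\mu^2\alpha\,\mathbb E[F].$$

Averaging the bounds and choosing $c=c_2+c_3$ proves all four relations (15).

### A.3 Proof of Eq. (32)

Put $\zeta=-ik$. Whittaker's integral [16] gives, for $\mathrm{Re}\,\zeta>-\frac12$,

$$u_{k,E}=\frac{e^{-iz}z^{-iE}}{\Gamma(\zeta+\frac12+iE)}\int_0^\infty e^{-v}\,v^{\zeta-\frac12+iE}\Big(1+\frac{v}{2iz}\Big)^{\zeta-\frac12-iE}dv . \tag{A7}$$

This is the solution asymptotic to $e^{-iz}z^{-iE}$. For $x\ge\frac12$ and real $q$,

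$$\Big|\frac{\Gamma(x)}{\Gamma(x+iq)}\Big|^2=\prod_{j\ge0}\Big(1+\frac{q^2}{(x+j)^2}\Big)\le\cosh\pi q .$$

At fixed $z$, Eq. (A7) therefore grows at most exponentially in $\mathrm{Re}\,k$ in the strip $0\le\mathrm{Im}\,k\le\nu$. This justifies Eq. (11) outside the cone.

Now set $\zeta=\nu-i\xi$ and $v=z(w-i)$. Then

$$u_{k,E}=\frac{z^{\zeta+\frac12}(2i)^{\frac12-\zeta+iE}}{\Gamma(\zeta+\frac12+iE)}\int_i^\infty e^{z\Phi(w)}R(w)\,dw, \tag{A8}$$

$$\Phi=-w+s\ln(1+w^2),\qquad R=(1+w^2)^{-\frac12-i\xi}\Big(\frac{w-i}{w+i}\Big)^{iE}.$$

All branches are principal, and the integrand is analytic for $\mathrm{Re}\,w>0$. We deform the path so that it follows the unit circle from $i$ to $1$, and then the real axis.

On the arc $w=e^{i\varphi}$ we have $\mathrm{Re}\,\Phi=-\cos\varphi+s\ln(2\cos\varphi)$. This increases towards $w=1$, because $s>1$. On the real axis,

$$\Phi'=-\frac{(w-w_+)(w-w_+^{-1})}{1+w^2}.$$

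Thus $\mathrm{Re}\,\Phi$ has a unique maximum on the path, at $w_+$, and this maximum is non-degenerate.

On the whole path, $|R|\le Ce^{\pi|\xi|}|1+w^2|^{-1/2}$. Near $w_+$ on the real axis, $R$ and its first two derivatives are $O(1+\xi^2)$. Laplace's method gives

$$\int_i^\infty e^{z\Phi}R\,dw=e^{z\Phi(w_+)}\sqrt{\frac{2\pi}{z|\Phi''(w_+)|}}\;\Big[R(w_+)+O\big(z^{-1}e^{C|\xi|}\big)\Big]. \tag{A9}$$

The second derivative of $\ln\Gamma$ is bounded by $2/\nu$ on the line with real part $\nu+\frac12$. Taylor's formula therefore gives

$$\ln\Gamma(\nu+\tfrac12+iq)=\ln\Gamma(\nu+\tfrac12)+iq\ln\nu+O\big((|q|+q^2)/\nu\big). \tag{A10}$$

We apply this with $q=E-\xi$. We also use $1+w_+^2=2sw_+$ and $2\,\mathrm{arccot}\,w_+=\arcsin(1/s)$. The leading factors in Eq. (A8) that depend on $\xi$ or $E$ are then

$$z^{-i\xi}\,(2i)^{i\xi+iE}\,\nu^{i\xi-iE}\,(2sw_+)^{-i\xi}\,e^{E\arcsin(1/s)}=e^{-\xi\alpha_+-iE\tau}.$$

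The remaining factors form $K$, and the errors in Eqs. (A9) and (A10) combine to $O(r_\xi)$. This proves the first formula (32).

Differentiating Eq. (A8) with respect to $z$ at fixed $k$ inserts the factor $s-w+(\frac12-i\xi)/z$ in the integral. The same estimate then proves the second formula.

### A.4 Examples of matter

*Constant $h\ge-b$.* Condition (M1) is immediate. For a normalized $\chi$ in the domain of $h^2$, take

$$\chi_\lambda=\exp\big\{-ih\ln[(z+\sqrt{z^2+\lambda})/2]\big\}\chi .$$

It satisfies (M2) with $\beta=0$.

In the other examples, let $U_\lambda$ be the propagator of Eq. (6). We choose $\chi_0$ and define $\chi_\lambda(z)=\lim_{Z\to\infty}U_\lambda(z,Z)\chi_0(Z)$. The limit exists, and $\chi_\lambda-\chi_0\to0$, whenever $\int^\infty z^{-3}\|h\chi_0\|\,dz<\infty$. This is Cook's argument. Differentiating Eq. (6) shows that Eq. (7) follows from

$$\|h\chi_\lambda\|+\|zh'\chi_\lambda\|+\|h^2\chi_\lambda\|\le Cz^\beta . \tag{A11}$$

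*Bounded $h$.* If $h$ is $C^1$ in norm and $\|h\|+\|zh'\|$ is bounded, then (M1) and Eq. (A11) hold with $\beta=0$.

*Scalar modes.* After a constant rescaling, a Fourier mode of a minimally coupled free scalar field has

$$h=\frac{p^2}{2z}+\frac z2W^2q^2,\qquad W^2=\hat m^2+\hat p^2z^{-2/n},\qquad [q,p]=i,$$

where $\hat m=ml_H/n$ and $\hat p$ is proportional to the wave number. Condition (M1) holds with $b=0$. We take $\chi_0(1)$ to be a Schwartz function.

For $Q=z^{1/2}q$ and $P=z^{-1/2}p$, the Heisenberg equations are

$$zQ'=\tfrac12Q+P/\omega,\qquad zP'=-\tfrac12P-W^2Q/\omega . \tag{A12}$$

At infinity their matrix has eigenvalues $\pm\sqrt{1/4-\hat m^2}$. Let $\varrho=\mathrm{Re}\sqrt{1/4-\hat m^2}$; for $\hat m=\frac12$, let $\varrho$ be any small positive number. When $\delta\le\omega^2\le2$, the deviation of the matrix from its limit has a uniformly bounded integral with respect to $dz/z$. By Gronwall's inequality, the transfer matrix $S_\lambda$ between $z$ and $x\ge z$ has norm at most $C(x/z)^\varrho$ in either direction.

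Regard $X_\lambda=(Q_\lambda,P_\lambda)$ as linear combinations of the canonical operators at $z=1$. Variation of constants gives

$$X_\lambda(z)-X_0(z)=-\int_z^\infty S_\lambda(z,x)\Big(\frac1\omega-1\Big)\begin{pmatrix}P_0\\-W^2Q_0\end{pmatrix}\frac{dx}{x}. \tag{A13}$$

Here $|1/\omega-1|\le C(z/x)^2$. If the coefficients of $P_0$ and $W^2Q_0$ are $O(z^\gamma)$ with $\gamma\le\frac12$, then those of $X_\lambda-X_0$ are also $O(z^\gamma)$.

The state $\chi_\lambda(z)$ is the image of $\chi_0(1)$ under the metaplectic operator belonging to $X_\lambda(z)$. The operators $h$, $zh'$ and $h^2$ are polynomials of degree at most four in $P$ and $WQ$, with bounded coefficients. So if $P_\lambda$ and $WQ_\lambda$ have coefficients $O(z^{\gamma'})$ with $\gamma'\ge0$, then Eq. (A11) holds with $\beta=4\gamma'$.

In general we may take $\gamma=\gamma'=\varrho$. This gives $\beta=0$ for $\hat m>\frac12$, and $\beta<1$ for $\hat m^2>\frac3{16}$.

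For $\hat m=0$ and $n=3$ we have $Q_0=O(z^{1/2})$, so $W^2Q_0=O(z^{-1/6})$. Integrating $(z^{1/2}P_0)'=-z^{-1/2}W^2Q_0$ gives $P_0=O(z^{-1/6})$. Thus $\gamma=-\frac16$, $\gamma'=\frac16$ and $\beta=\frac23$.

The same argument applies to any finite number of modes.

## References

[1] Y. Ohkuwa and T. Kitazoe, *Int. J. Mod. Phys. A* **12**, 859 (1997), arXiv:gr-qc/9606006.

[2] V. G. Lapchinsky and V. A. Rubakov, *Acta Phys. Polon. B* **10**, 1041 (1979); T. Banks, *Nucl. Phys. B* **249**, 332 (1985).

[3] C. Kiefer and T. P. Singh, *Phys. Rev. D* **44**, 1067 (1991); L. Chataignier and M. Krämer, arXiv:2011.06426.

[4] G. Rosati and S. L. Cacciatori, arXiv:2610.37696.

[5] Y. Kazama and R. Nakayama, *Phys. Rev. D* **32**, 2500 (1985); C. Kiefer, *Phys. Rev. D* **38**, 1761 (1988).

[6] J. Greensite, *Nucl. Phys. B* **342**, 409 (1990); T. Padmanabhan, *Pramana* **35**, L199 (1990).

[7] T. Brotz and C. Kiefer, arXiv:gr-qc/9602033.

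[8] L. Chataignier, arXiv:1901.07104; arXiv:2408.08953.

[9] F. T. Falciano and N. Pinto-Neto, arXiv:0810.3542; N. Pinto-Neto and W. Struyve, arXiv:1801.03353.

[10] S. Sonet, A. Tronconi and G. Venturi, arXiv:2608.07164.

[11] D. Huber and E. J. Heller, *J. Chem. Phys.* **87**, 5302 (1987).

[12] V. A. Rubakov, *Phys. Lett. B* **148**, 280 (1984).

[13] J. B. Hartle, S. W. Hawking and T. Hertog, *Phys. Rev. D* **77**, 123537 (2008).

[14] J. Kisyński, *Studia Math.* **23**, 285 (1964).

[15] J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I (Springer, 1972), Ch. 3, §8.

[16] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge University Press, 1927), §16.12.
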